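\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Universal thermoelectric figure of merit and the phase transitions of QCD matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermoelectric figure of merit $ZT=S^2\sigma_{el}T/\kappa_0$ has been proposed as a probe of deconfinement, on the basis of a finite peak obtained by joining two kinetic models. In this work, we determine its behavior at the phase transitions of quantum chromodynamics (QCD) from symmetry and dynamic universality, without a microscopic model. We first show that those models obey $ZT\le 1/2$ for hadrons and $ZT\le 1/4$ for quarks. QCD itself exceeds both limits. At a generic Ising critical point, such as the nuclear liquid-gas point or the conjectured QCD critical point, $ZT$ reaches its thermodynamic maximum of one. The conventional figure of merit $\cZ=ZT/(1-ZT)$ diverges with the correlation length as $\xi^{0.91}$, and the Seebeck coefficient tends to a value fixed by the equation of state. At an $O(4)$ chiral transition the opposite happens: $\cZ$ vanishes as $\xi^{-1/2}$, and in the chiral limit it is zero throughout the broken phase. With three degenerate flavors and only a baryon chemical potential, it vanishes on both sides of deconfinement. The figure of merit therefore does not mark deconfinement as such, but it distinguishes the two kinds of critical behavior expected in QCD.
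\end{abstract}

\maketitle

\section{Introduction}
A plasma of quarks and gluons filled the universe during its first microseconds, and it is produced again in relativistic heavy-ion collisions. At small baryon chemical potential $\mu_B$, the passage from hadrons to this plasma is a crossover~\cite{Aoki}. Two kinds of true critical behavior are expected in quantum chromodynamics (QCD). For massless light quarks, the crossover should sharpen into an $O(4)$ chiral transition~\cite{RW}. At large $\mu_B$, first-order lines end in Ising critical points. One is the nuclear liquid-gas point, which is inferred from experiment~\cite{Elliott}, and the other is the conjectured QCD critical point~\cite{SS}. Transport in this matter involves baryon number, electric charge and strangeness, whose currents are coupled by a matrix of conductivities~\cite{Fotakis}. This matrix has been related to the thermopower of a hadron gas~\cite{thermopower}, and was recently computed in the Nambu--Jona-Lasinio model~\cite{Sahu} and at weak coupling~\cite{Danhoni}. Thermoelectric and thermodiffusive coefficients of quark matter have also been evaluated in several models~\cite{KuboNJL,Wani,Soret}.

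The Seebeck coefficient $S$, the electrical conductivity $\sigma_{el}$ and the thermal conductivity at zero electric field, $\kappa_0$, combine into
\begin{equation}
ZT=\frac{S^2\sigma_{el}T}{\kappa_0},\qquad
\cZ=\frac{S^2\sigma_{el}T}{\tilde\kappa_0}=\frac{ZT}{1-ZT},
\label{def}
\end{equation}
where $\tilde\kappa_0=\kappa_0-S^2\sigma_{el}T$ is the thermal conductivity at zero electric current. Singh and Sahoo~\cite{Singh} introduced the first ratio to QCD. They evaluated it in the relaxation time approximation (RTA), using a hadron resonance gas (HRG) at low temperature and a quasiparticle model (QPM) at high temperature. They found a peak where the two models meet and suggested it as a signature of deconfinement. The second ratio is the conventional figure of merit. The largest conversion efficiency, in units of the Carnot value, is $(\sqrt{1+\cZ}-1)/(\sqrt{1+\cZ}+1)$~\cite{Review}. Neither model contains critical fluctuations, so Ref.~\cite{Singh} leaves open what these ratios do at an actual phase transition. To our knowledge, later work has not settled this.

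There are close precedents in condensed matter. A static analog of $\cZ$, built from susceptibilities, can diverge at a phase transition~\cite{Ouerdane,Review}. The transport quantity diverges with system size when a single conserved quantity adds a large rank-one term to the Onsager matrix~\cite{BCW}. In binary liquids, the critical enhancements cancel in the thermal conductivity measured at zero diffusion current~\cite{Mistura,Anisimov}. We use the last two ideas below, together with the known critical behavior of the baryon conductivity~\cite{SS} and of the isospin conductivity~\cite{Grossi,Roth}.

In this study, we find the singular structure of the full three-charge conductivity matrix and obtain $\cZ$ from it. The main results are the divergence~\eqref{main} at an Ising point, the condition under which it occurs, the limiting Seebeck coefficient~\eqref{kelvin}, and the zero~\eqref{O4} at the chiral transition. We also derive upper bounds for the models of Ref.~\cite{Singh}, which show that they cannot produce the divergence.

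\section{Effective descriptions of QCD matter}
\label{sec:eff}
In this section, we define the conductivity matrix and determine which of its components are singular. We consider QCD in infinite volume with $m_u=m_d=m_l$. The electric field is an external probe, and weak interactions are neglected. Near critical points we use the standard scaling analysis of critical dynamics~\cite{HH}. Static exponents are taken from Ref.~\cite{PV} and refer to the universality class under discussion.

\subsection{Hydrodynamics with three conserved charges}
Let $a=B,Q,S$ label the charges, with densities $n_a$ and chemical potentials $\mu_a$. As a subscript, $S$ always means strangeness. The entropy density is $s$, and the enthalpy density is $w=\varepsilon+P=Ts+\sum_a\mu_an_a$. In the Landau frame the currents are $\vec J_a=n_a\vec u+\vec j_a$, with
\begin{equation}
\vec j_a=\sum_b\sigma_{ab}\vec F_b,\qquad
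\vec F_b=\delta_{bQ}\vec E-T\vec\nabla\frac{\mu_b}{T}.
\label{const}
\end{equation}
The conductivities are given by the symmetrized correlator
\begin{equation}
\sigma_{ab}=\frac{1}{3T}\int_0^\infty\! dt\int\! d^3x\,
\big\langle \vec{\mathcal J}_a(t,\vec x)\cdot\vec{\mathcal J}_b(0)\big\rangle .
\label{kubo}
\end{equation}
Here $\vec{\mathcal J}_a=\vec J_a-(n_a/w)\vec g$, the ratio $n_a/w$ takes its equilibrium value, and $\vec g$ is the momentum density. The matrix $\sigma_{ab}$ is symmetric and positive semidefinite. We represent a linear combination of charges by a vector $X=(X_B,X_Q,X_S)$ and write $\sigma(X,X')=\sum_{ab}X_a\sigma_{ab}X'_b$. The hypercharge is $Y=(1,0,1)$, the isospin is $I_3=Q-Y/2$, and $\sigma_I=\sigma(I_3,I_3)$.

\subsection{Fluid near an Ising critical point}
\label{sec:H}
The slow variables are a conserved order parameter $\phi$, the transverse momentum density, and the noncritical densities. The dynamics is that of model H~\cite{HH,SS}.

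Boost invariance gives $\vec J_a=(n_a/w)\vec g$ in any state of local equilibrium, to first order in the velocity. The convective part of the current in Eq.~\eqref{kubo} is therefore
\begin{equation}
\vec{\mathcal J}_a=\psi_a\,\vec g/w,\qquad \psi_a=w\,\delta(n_a/w).
\label{conv}
\end{equation}
We expand the fluctuation $\psi_a$ in scaling fields,
\begin{equation}
\psi_a=v_a\phi+v'_a\epsilon+r_a .
\label{expand}
\end{equation}
Here $\epsilon\sim\phi^2$ is the energy-like field, and $r_a$ collects the noncritical fluctuations. Their scaling dimensions are $d_\phi=(1+\eta)/2\approx0.52$, $d_\epsilon=3-1/\nu\approx1.41$ and $d_r=3/2$.

Let $\Delta$ denote the difference between two coexisting phases. Close to the critical point the first term dominates this difference, so
\begin{equation}
v_a=w\lim\frac{\Delta(n_a/w)}{\Delta\phi}
=\lim\frac{\Delta n_a-n_a\Delta\varepsilon/w}{\Delta\phi},
\label{v}
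\end{equation}
where we used $\Delta P=0$. The vector $v$ is thus fixed by the equation of state.

Transverse momentum has two components, each of variance $Tw$. It relaxes at the rate $\eta_sk^2/w$, where $\eta_s$ is the shear viscosity, and this is much faster than the relaxation of $\phi$. Let $T\chi_{ab}(k)$ be the static correlator of the $\psi_a$. At one loop, Eqs.~\eqref{kubo} and \eqref{conv} give
\begin{equation}
\sigma_{ab}=\sigma^{(0)}_{ab}
+\frac{2T}{3\eta_s}\int\!\frac{d^3k}{(2\pi)^3}\frac{\chi_{ab}(k)}{k^2},
\label{loop}
\end{equation}
where $\sigma^{(0)}$ is the positive-definite short-distance part. For $\chi_{ab}(k)=v_av_b\chi_\phi/(1+k^2\xi^2)$, the second term is $v_av_bT\chi_\phi/(6\pi\eta_s\xi)$, which is Kawasaki's result~\cite{Kawasaki}. The renormalization group preserves this form of the order-parameter conductivity,
\begin{equation}
\Lambda=\frac{R\,T\chi_\phi}{6\pi\eta_s\xi}\propto\xi^{x_\lambda},
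\qquad x_\lambda=1-\eta-x_\eta ,
\label{Lambda}
\end{equation}
with a universal $R$ of order one and $\eta_s\propto\xi^{x_\eta}$~\cite{HH,SS}. The value $x_\eta\approx0.05$~\cite{Roth} gives $x_\lambda\approx0.91$.

The other terms of Eq.~\eqref{expand} are controlled by their dimensions. The static correlator of fields $O$ and $O'$ scales as $k^{d_O+d_{O'}-3}$, and the renormalized shear rate scales as $k^{2-x_\eta}$. Wave numbers of order $k\gtrsim1/\xi$ then contribute
\begin{equation}
\delta\sigma_{OO'}\sim k^{\,d_O+d_{O'}-2+x_\eta}.
\label{countH}
\end{equation}
For $O=O'=\phi$ this reproduces Eq.~\eqref{Lambda}. If neither field is $\phi$, the exponent exceeds $0.8$, and the integral converges in the infrared. Terms with more gradients or more powers of $\vec g$ converge faster. Hence, as $\xi\to\infty$,
\begin{equation}
\sigma(X,X)=
\begin{cases}
(X\cdot v)^2\Lambda\,[1+o(1)], & X\cdot v\neq0,\\
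O(1), & X\cdot v=0 .
\end{cases}
\label{rank}
\end{equation}
In addition $\sigma(X,X)\ge\sigma^{(0)}(X,X)$, because the convective contribution is the time integral of an autocorrelation function.

\subsection{Fluid near the chiral limit}
\label{sec:G}
Here we set $\mu_Q=\mu_S=0$. Below the chiral transition temperature $T_c$, soft pions have energy $\omega_k=c_\pi\sqrt{k^2+m^2}$ and damping rate $D_Ak^2+D_mm^2$. The screening mass obeys $m^2\propto m_l$. Grossi \textit{et al.}~\cite{Grossi} showed that the leading term of the isospin conductivity for $m\to0$ is
\begin{align}
\sigma_I&\simeq\frac{T}{3\pi^2}\int_0^\infty\!
\frac{k^4\,dk}{(k^2+m^2)^2(D_Ak^2+D_mm^2)}\nonumber\\
&=\frac{T}{12\pi D_Am}\frac{1+2r}{(1+r)^2},
\qquad r^2=\frac{D_m}{D_A}.
\label{soft}
\end{align}
Pions carry no baryon number, so a nonzero $\mu_B$ changes only the values of the parameters. If the transition is in the $O(4)$ class, its dynamics is that of model G, with dynamic exponent $z=3/2$~\cite{RW}. In that case~\cite{Roth,Florio}
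\begin{equation}
\sigma_I\propto\xi^{2-z}=\xi^{1/2}.
\label{G}
\end{equation}

We also need the isoscalar conductivities. Consider a term in the current with static dimension $d$ whose correlations decay at a rate $k^z$. Wave numbers of order $k$ contribute $k^{2d-3-z}$ to Eq.~\eqref{kubo}. All modes here have $z\le2$, so a divergence requires $d\le5/2$. The isovector current $\pi\times\vec\nabla\pi$ has $d=2$, which reproduces the powers in Eqs.~\eqref{soft} and \eqref{G}.

The baryon and strangeness currents are singlets of $SU(2)_L\times SU(2)_R$. Total gradients drop out of Eq.~\eqref{kubo}, and the term linear in $\vec g$ has been subtracted. The lowest remaining singlet vectors are:
\begin{itemize}
\item a noncritical density times $\vec g$, with $d=3$;
\item $\partial_t\pi\cdot\vec\nabla\pi$ in the broken phase, with $d=3$;
\item $\epsilon\,\vec g$ at $T_c$, with $d=9/2-1/\nu\approx3.2$;
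\item $n_{\alpha\beta}\phi_\alpha\vec\nabla\phi_\beta$ at $T_c$, with $d=7/2$, where $n_{\alpha\beta}$ are the $O(4)$ charge densities.
\end{itemize}
All have $d>5/2$. Terms that break the symmetry carry an extra factor of $m_l$ and are smaller still. Therefore $\sigma_{BB}$, $\sigma_{BS}$ and $\sigma_{SS}$ have finite chiral limits, both below and at $T_c$.

\section{Figure of merit from the conductivity matrix}
\label{sec:ZT}
We apply $\vec E$ and $\vec\nabla T$ to matter with $n_B>0$, keeping $\mu_Q$ and $\mu_S$ uniform. In a fluid, the pressure gradient must also be specified. We write $\vec\nabla P=xn_B\vec E$ and treat two cases together:
\begin{itemize}
\item[(a)] $x=0$. The pressure is uniform, as in Ref.~\cite{Singh}, and the current is measured in the local rest frame.
\item[(b)] $x=n_Q/n_B$. The pressure balances the electric force, as in a steady state, and the current is measured relative to the baryons.
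\end{itemize}
The Gibbs-Duhem relation gives $\vec\nabla\mu_B=x\vec E-(s/n_B)\vec\nabla T$. The forces in Eq.~\eqref{const} become $\vec F_a=e_a\vec E+\theta_a\vec\nabla T/T$, where
\begin{equation}
e=(-x,1,0),\qquad
\theta=\Big(\mu_B+\frac{Ts}{n_B},\,\mu_Q,\,\mu_S\Big).
\end{equation}
The electric current is $\vec j=\sum_ae_a\vec j_a$. The heat current is $T$ times the entropy current relative to the baryons,
\begin{equation}
\vec I=Ts\vec u-\sum_a\mu_a\vec j_a-\frac{Ts}{n_B}\vec J_B
=-\sum_a\theta_a\vec j_a .
\end{equation}
We compare these with the defining relations $\vec j=\sigma_{el}(\vec E-S\vec\nabla T)$ and $\vec I=T\sigma_{el}S\vec E-\kappa_0\vec\nabla T$, and obtain
\begin{equation}
\sigma_{el}=\sigma(e,e),\quad
S=-\frac{\sigma(e,\theta)}{T\sigma(e,e)},\quad
\kappa_0=\frac{\sigma(\theta,\theta)}{T}.
\label{coeff}
\end{equation}
Hence
\begin{equation}
ZT=\frac{\sigma(e,\theta)^2}{\sigma(e,e)\,\sigma(\theta,\theta)}\le1 ,
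\label{ZT}
\end{equation}
where the inequality is the usual consequence of the second law. For any number $S_c$, expanding the quadratic form with Eq.~\eqref{coeff} gives the identity
\begin{equation}
\tilde\kappa_0+T\sigma_{el}(S-S_c)^2=\frac{\sigma(N,N)}{T},
\quad N=\theta+TS_c\,e .
\label{identity}
\end{equation}

For $\mu_Q=\mu_S=0$, isospin symmetry simplifies Eq.~\eqref{ZT}. In this case $\theta=(h,0,0)$ with $h=w/n_B$, and $\sigma(I_3,X)=0$ for every isoscalar $X$. Define
\begin{equation}
\bar q=\frac{\sigma_{BQ}}{\sigma_{BB}},\qquad
\sigma_\perp=\frac14\Big(\sigma_{SS}-\frac{\sigma_{BS}^2}{\sigma_{BB}}\Big)\ge0 .
\end{equation}
From $Q=I_3+Y/2$ we have $\bar q=(1+\sigma_{BS}/\sigma_{BB})/2$ and $\sigma_{QQ}=\sigma_I+\sigma_\perp+\bar q^2\sigma_{BB}$. It follows that $\sigma(e,\theta)=h\sigma_{BB}(\bar q-x)$ and $\sigma(e,e)=\sigma_I+\sigma_\perp+\sigma_{BB}(\bar q-x)^2$. Therefore
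\begin{equation}
\cZ=\frac{(\bar q-x)^2\,\sigma_{BB}}{\sigma_I+\sigma_\perp}.
\label{iso}
\end{equation}
The enthalpy per baryon has canceled, so the limit $\mu_B\to0$ is regular. Equations~\eqref{ZT}, \eqref{identity} and \eqref{iso} hold at any coupling.

To compare with the RTA, we define for functions $A_i(k)$ of species and momentum
\begin{equation}
\langle A,A'\rangle=\sum_i\frac{g_i}{3T}\!\int\!\frac{d^3k}{(2\pi)^3}\,
\tau_i\frac{k^2}{\omega_i^2}A_iA'_i\,f_i^0(1\mp f_i^0).
\label{inner}
\end{equation}
Here $g_i$, $\tau_i$, $\omega_i$ and $f^0_i$ are the degeneracy, relaxation time, energy and equilibrium distribution. Let $q_i$ and $b_i$ be the electric charge and baryon number, and set $H_i=\omega_i-b_ih$. The result of Ref.~\cite{Singh} is then
\begin{equation}
ZT_{\rm RTA}=\frac{\langle q,H\rangle^2}{\langle q,q\rangle\langle H,H\rangle}.
\label{RTA}
\end{equation}
For a common constant $\tau$, integration by parts gives $\langle q,\omega\rangle=\tau n_Q$, $\langle b,\omega\rangle=\tau n_B$ and $\langle\omega,\omega\rangle=\tau w$. The RTA conductivity matrix~\cite{Fotakis} then satisfies $\langle H,H\rangle=h^2\sigma_{BB}$, $\langle q,H\rangle=-h\sigma_{BQ}$ and $\langle q,q\rangle=\sigma_{QQ}+\tau n_Q^2/w$. Thus Eq.~\eqref{RTA} is case (a) of Eq.~\eqref{ZT}, apart from the term $\tau n_Q^2/w$. That term appears because the RTA does not conserve momentum.

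Now let the $\tau_i(k)$ be arbitrary, with masses and relaxation times equal within each isospin multiplet. Then $\langle I_3,H\rangle=\langle I_3,Y\rangle=0$. This gives $\langle q,H\rangle=\langle Y,H\rangle/2$ and $\langle q,q\rangle=\langle I_3,I_3\rangle+\langle Y,Y\rangle/4$. The Cauchy-Schwarz inequality for $\langle Y,H\rangle$ yields
\begin{equation}
\cZ_{\rm RTA}\le\frac{\langle Y,Y\rangle}{4\langle I_3,I_3\rangle}.
\label{ceiling}
\end{equation}

\section{Results and Discussion}
We first evaluate the bound~\eqref{ceiling}. We then treat the Ising point, the chiral transition and the crossover. Table~\ref{tab} collects the results.

Let $W_i$ be the contribution of one isospin state and its antiparticle to $\langle1,1\rangle$. In the QPM, $\langle Y,Y\rangle=(2W_u+4W_s)/9$ and $4\langle I_3,I_3\rangle=2W_u$. The relaxation time is common to all flavors, so each particle or antiparticle contributes in proportion to
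\begin{equation}
\int_{m_i}^\infty\! d\omega\,\frac{(\omega^2-m_i^2)^{3/2}}{\omega}
\Big(-\frac{\partial f^0}{\partial\omega}\Big).
\label{weight}
\end{equation}
This decreases with the mass, so $\rho=W_s/W_u\le1$. At every $T$ and $\mu_B$, therefore,
\begin{equation}
\cZ_{\rm QPM}\le\frac{1+2\rho}{9}\le\frac13,\qquad ZT_{\rm QPM}\le\frac14 .
\label{QPM}
\end{equation}

In the HRG, a multiplet contributes $(2I+1)[4I(I+1)/3-Y^2]$ times its weight to $4\langle I_3,I_3\rangle-\langle Y,Y\rangle$. This factor is nonnegative for $Y=0$ and zero for the $N$, $K$ and $\Xi$ families. It equals $16$ for the $\Delta$ family and $-4$ for the $\Omega$ family. Hence
\begin{equation}
\cZ_{\rm HRG}\le1,\qquad ZT_{\rm HRG}\le\frac12 ,
\label{HRG}
\end{equation}
whenever $\sum W_\Omega\le4\sum W_\Delta$. By Eq.~\eqref{weight}, it is enough that each $\Omega$ has its own lighter $\Delta$ partner for which $g_i\tau_i$ is at least a quarter as large. This is amply met for hadrons with a common hard-sphere cross section.

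We now approach an Ising critical point, at arbitrary chemical potentials. Suppose that the critical mode carries both charge and heat,
\begin{equation}
e\cdot v\ne0,\qquad \theta\cdot v\neq0 .
\label{generic}
\end{equation}
In Eq.~\eqref{identity} we choose
\begin{equation}
S_c=-\frac{\theta\cdot v}{T\,e\cdot v},
\label{Sc}
\end{equation}
so that $N\cdot v=0$. By Eq.~\eqref{rank}, the right side of Eq.~\eqref{identity} stays bounded while $\sigma_{el}\simeq(e\cdot v)^2\Lambda$ diverges. Both terms on the left are nonnegative, so each is bounded:
\begin{equation}
\tilde\kappa_0=O(1),\qquad S-S_c=O(\xi^{-x_\lambda/2}).
\end{equation}
Moreover, $\tilde\kappa_0$ stays away from zero. Indeed, $T\tilde\kappa_0$ is the minimum over $\lambda$ of $\sigma(\theta+\lambda e,\theta+\lambda e)$. This is at least the corresponding minimum for $\sigma^{(0)}$, which is positive because $e$ and $\theta$ are linearly independent. Substituting in Eq.~\eqref{def}, we obtain our main result,
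\begin{equation}
\boxed{\;\cZ\simeq\frac{R\,(\theta\cdot v)^2\chi_\phi}{6\pi\eta_s\tilde\kappa_0\,\xi}
\sim\xi^{x_\lambda},\quad 1-ZT\sim\xi^{-x_\lambda}\;}
\label{main}
\end{equation}
with $x_\lambda\approx0.91$. The bound~\eqref{ZT} is saturated, and the linear-response efficiency approaches the Carnot value. Physically, the same critical clusters carry both currents in a fixed ratio, so stopping the electric current also stops the divergent part of the heat current.

If exactly one of the products in Eq.~\eqref{generic} vanishes, the outcome is reversed. The denominator of Eq.~\eqref{ZT} then grows as $\xi^{0.91}$. By Eq.~\eqref{countH}, $\sigma(e,\theta)$ grows at most as $\xi^{2-x_\eta-d_\phi-d_\epsilon}$, with an exponent below $0.1$. Hence $ZT\to0$.

Both products have a thermodynamic meaning. Using $\theta\cdot n=w$ and $\Delta\varepsilon=T\Delta s+\sum_a\mu_a\Delta n_a$ in Eq.~\eqref{v}, we find to leading order
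\begin{align}
(\theta\cdot v)\,\Delta\phi&=-Tn_B\,\Delta(s/n_B),\\
(e\cdot v)\,\Delta\phi&=
\begin{cases}
w\,\Delta(n_Q/w), & \text{(a)},\\
n_B\,\Delta(n_Q/n_B), & \text{(b)}.
\end{cases}
\end{align}
In case (b), Eq.~\eqref{generic} thus requires the two phases to differ in both entropy and charge per baryon, at first order in $\Delta\phi$. The Seebeck coefficient then tends to
\begin{equation}
S_c=\lim\frac{\Delta(s/n_B)}{\Delta(n_Q/n_B)}
=-\Big(\frac{d\mu_Q}{dT}\Big)_{{\rm coex},\,P,\,\mu_S}.
\label{kelvin}
\end{equation}
The second form follows by writing $d\mu_B=-(s/n_B)dT-(n_Q/n_B)d\mu_Q$ in each phase and subtracting. Equation~\eqref{kelvin} has the form of the Kelvin formula, which is ordinarily only an approximation to the thermopower~\cite{Peterson}. At the critical point it becomes exact, so this transport coefficient can be read off the phase diagram.

The divergence does not depend on the existence of the conjectured QCD critical point. Consider case (a) at the liquid-gas point of symmetric nuclear matter, where strangeness is negligible and $v_Q=v_B/2$. The vapor pressure curve has a nonzero slope $\Delta(s/n_B)/\Delta(1/n_B)$~\cite{Elliott}. Hence $\theta\cdot v=hv_B\neq0$, and Eq.~\eqref{generic} holds. We obtain
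\begin{equation}
S\to-\frac{2h}{T},\qquad \cZ=\frac{T\kappa_0}{4h^2\sigma_I}\to\infty .
\label{nuclear}
\end{equation}
The supremum of $ZT$ over the $(T,\mu_B)$ plane is therefore one, in contrast with Eqs.~\eqref{QPM} and \eqref{HRG}. For case (b) one needs asymmetric nuclear matter, whose coexisting phases have different proton fractions~\cite{Muller}. At the QCD critical point with $m_s\ne m_l$, no symmetry forces either product in Eq.~\eqref{generic} to vanish.

Equation~\eqref{main} also fixes the peak seen in a temperature scan. Let $\mu_B$ be fixed slightly on the crossover side of the critical value $\mu_c$, with the scan crossing the continuation of the coexistence line transversally. Where the Ising ordering field vanishes, the thermal field is proportional to $|\mu_B-\mu_c|$. Thus $\xi$ reaches $|\mu_B-\mu_c|^{-\nu}$, and it stays of this order for ordering fields up to $|\mu_B-\mu_c|^{\beta\delta}$. The height and width of the peak scale as
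\begin{equation}
\cZ_{\max}\sim|\mu_B-\mu_c|^{-\nu x_\lambda},\qquad
\delta T\sim|\mu_B-\mu_c|^{\beta\delta},
\label{ridge}
\end{equation}
with $\nu x_\lambda\approx0.57$ and $\beta\delta\approx1.56$.

\begin{table}[t]
\caption{Behavior of $\cZ=ZT/(1-ZT)$. All rows except the third assume $\mu_Q=\mu_S=0$. Further conditions are stated with the equations.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Regime & $\cZ$ & Eq.\\ \hline
QPM in the RTA & $\le1/3$ & \eqref{QPM}\\
HRG in the RTA & $\le1$ & \eqref{HRG}\\
Ising critical point & $\sim\xi^{0.91}$ & \eqref{main}\\
Broken phase, $m_l\to0$ & $\propto m_l^{1/2}$ & \eqref{broken}\\
$O(4)$ transition & $\propto\xi^{-1/2}$ & \eqref{O4}\\
Three degenerate flavors & $0$ & \eqref{iso}
\end{tabular}
\end{ruledtabular}
\end{table}

We turn next to the chiral limit. According to Sec.~\ref{sec:G}, the only divergent quantity in Eq.~\eqref{iso} is $\sigma_I$, and it stands in the denominator. At any fixed $0<T<T_c$, Eq.~\eqref{soft} gives
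\begin{equation}
\cZ\simeq12\pi\frac{(1+r)^2}{1+2r}\,
\frac{(\bar q-x)^2\sigma_{BB}D_A}{T}\;m\;\propto\; m_l^{1/2}.
\label{broken}
\end{equation}
Soft pions carry charge without carrying baryon number, and they short-circuit the thermoelectric voltage. This result does not depend on the order of the transition.

Near an $O(4)$ transition, Eq.~\eqref{G} gives $\cZ\propto\xi^{-1/2}$. With $t=(T-T_c)/T_c$, this is the scaling form $\cZ=m_l^{\nu/(2\beta\delta)}F(t/m_l^{1/(\beta\delta)})$. Its limits are
\begin{equation}
\cZ\propto
\begin{cases}
m_l^{1/2}\,|t|^{(\nu-\beta\delta)/2}, & t<0,\ m_l\to0,\\
m_l^{1/(5-\eta)}, & t=0,\\
t^{\nu/2}, & t>0,\ m_l=0 .
\end{cases}
\label{O4}
\end{equation}
The first line follows by matching to Eq.~\eqref{broken}, and the second uses $\beta\delta=\nu(5-\eta)/2$. For $\nu\approx0.748$ and $\eta\approx0.036$, the three laws are $m_l^{1/2}|t|^{-0.55}$, $m_l^{0.20}$ and $t^{0.37}$. Their amplitudes are nonzero if $\bar q\neq x$ at $T_c$. This holds exactly in case (a) for two flavors, where $\bar q=1/2$, and it is generic for finite $m_s>0$. Otherwise $\cZ$ vanishes faster.

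In the chiral limit, the figure of merit is therefore zero in the broken phase and rises from zero at $T_c$. Any maximum lies strictly above the transition. The pseudocritical temperature corresponds to a fixed argument of $F$, so $\cZ$ vanishes there as well when $m_l\to0$.

Finally, we consider the crossover at $\mu_Q=\mu_S=0$. For $m_s=m_l$ the electric charge is a generator of flavor $SU(3)$, whereas baryon number is a singlet. Then $n_Q=\sigma_{BQ}=0$ in every flavor-symmetric state, and Eq.~\eqref{iso} gives $\cZ=0$. This holds in the confined and deconfined phases alike, even for heavy quarks, where deconfinement is a first-order transition. Deconfinement alone therefore produces no peak.

The peak of Ref.~\cite{Singh} nevertheless has a model-independent counterpart. Take case (a) with physical $u$, $d$ and $s$ masses and $\mu_B\to0$. For $T\ll m_\pi$ the medium is a dilute pion gas, with $\bar q\to1/2$ and $\sigma_\perp\ll\sigma_I$. Nucleons and pions both diffuse by scattering on pions. Hence $\cZ\simeq\sigma_{BB}/(4\sigma_I)$ is positive and suppressed by their relative abundance, of order $e^{-(m_N-m_\pi)/T}$. For $T\to\infty$, flavor symmetry is restored and $\cZ\to0$ again. The QPM shows this explicitly, since Eq.~\eqref{RTA} reduces for $\mu_B\to0$ to $\cZ=(1-\rho)^2/[9(1+\rho)]$, with $\rho\to1$. No phase transition intervenes~\cite{Aoki}, so $\cZ$ passes through a finite maximum. This argument does not fix the position of the maximum.

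The critical laws are asymptotic. We have not computed their nonuniversal amplitudes, nor established how closely physical quark masses approach the regime of Eqs.~\eqref{broken} and \eqref{O4}. In Eq.~\eqref{nuclear} the prefactor is small because $h\approx m_N\gg T$, so large $\cZ$ requires a very large $\xi$. In heavy-ion collisions $\xi$ is limited to a few fermi~\cite{SS}, and dynamical Coulomb forces would also cut off a charged critical mode. Conversely, a calculation that omits the fluctuations in Eq.~\eqref{conv} misses the divergence altogether. For example, the baryon conductivity stays finite at the holographic critical point of Ref.~\cite{Khan}.

\section{Summary}
We have expressed the thermoelectric figure of merit of QCD matter through the conductivity matrix of its three conserved charges and determined its critical behavior. The hadron gas and quasiparticle models used so far are limited to $ZT\le1/2$ and $ZT\le1/4$. At an Ising critical point whose critical mode carries both heat and charge, $ZT$ instead reaches one, the largest value the second law allows. There $\cZ$ diverges as $\xi^{0.91}$, the peak in temperature has universal height and width exponents, and the Seebeck coefficient is fixed by the equation of state. At an $O(4)$ chiral transition $\cZ$ vanishes as $\xi^{-1/2}$, and in the broken phase it vanishes as $m_l^{1/2}$. The finite maximum at small $\mu_B$ follows from the scarcity of baryons at low temperature and the restoration of flavor symmetry at high temperature. Its position at physical quark masses remains to be determined by a nonperturbative calculation of the conductivities in Eq.~\eqref{iso}.

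\end{document}
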